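\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=black]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\mis}{\mathsf{mis}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Miss}{\textnormal{\textsc{Miss}}}
\newcommand{\kmc}{$k$-\textsf{\textup{MC}}\xspace}
\newcommand{\one}{\mathbf{1}}

\newcommand{\problembox}[3]{%
\begin{center}\fbox{\begin{minipage}{0.96\linewidth}
\textbf{\textsf{#1}}\\ \textbf{Input:} #2\\ \textbf{Output:} #3
\end{minipage}}\end{center}}

\newtheorem{theorem}{Theorem}
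\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\title{Constellations with Mismatches:\\ An $\tO(n\sqrt{k})$-Time Algorithm and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $k$-Mismatch Constellation problem: given a set $A$ of $n$ points and a set $B$ of $m$ points with integer coordinates, find all translations that move all but at most $k$ points of $B$ onto points of~$A$.
When a constant fraction of $B$ has to be matched, Cardoze and Schulman [FOCS 1998] solve it in $\tO(nk)$ time.
For $m=\Theta(n)$, Fischer, Jin, and Xu [SODA 2025] gave an $\tO(nk^{2/3})$-time algorithm and a conditional lower bound of $n^{1-o(1)}\sqrt{k}$ for combinatorial algorithms.
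They asked whether this gap can be closed, and whether small patterns also admit faster algorithms.

We answer both questions with a randomised combinatorial algorithm that runs in $\tO(n\sqrt{k})$ time for patterns of every size.
More generally, it handles every $k<m$ in $\tO(n\sqrt{(k+1)m/(m-k)})$ time.
The algorithm is similar in spirit to the \emph{selected positions} technique, which Bathie, Boneh, Charalampopoulos, Ellert, and Starikovskaya developed for longest common extensions with wildcards.
A reduction from Boolean matrix multiplication shows that our bound is conditionally optimal among combinatorial algorithms, up to subpolynomial factors, for all polynomial relations between $k$, $m$, and $n\ge m$.

Finally, we give two applications.
A largest common subset of two point sets under translation can be found in $\tO(nm/\sqrt{\tau})$ time, where $\tau$ is its size, and subset matching with $k$ mismatches takes $\tO(s\sqrt{k})$ time on inputs of size $s$.
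\end{abstract}

\section{Introduction}
Given two finite sets of integers, a \emph{text} $A$ and a \emph{pattern} $B$, a \emph{mismatch} of a shift $c\in\ZZ$ is an element $b\in B$ such that $c+b\notin A$.
The \emph{Constellation} problem asks for the shifts that have no mismatches.
Its name comes from the task of locating a constellation among the stars; point sets of any constant dimension reduce to sets of integers.

Constellation is the sparse counterpart of pattern matching with wildcards.
Every position outside $B$ acts as a wildcard, and the running time should depend on the number of points rather than on the length of the range that contains them.
The problem and its variants are used in geometric pattern matching~\cite{CS98,Fis24}, subset matching and tree pattern matching~\cite{CH02,CH03}, and music retrieval~\cite{ULM03}.
The exact version is well understood.
It can be solved in near-linear time by a Monte Carlo algorithm of Cardoze and Schulman~\cite{CS98}, a Las Vegas algorithm of Cole and Hariharan~\cite{CH02}, and a deterministic algorithm of Fischer~\cite{Fis24}.

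This work is about the version in which some points may be missing.
We call a shift with at most $k$ mismatches a \emph{$k$-mismatch occurrence}.

\problembox{$k$-Mismatch Constellation ($k$-MC)}%
{Sets $A,B\subseteq[0\dd N)$ of sizes $n$ and $m$, respectively, and a threshold $k\in[0\dd m)$.}%
{All $k$-mismatch occurrences, each with its number of mismatches.}

\begin{example}
For $A=\{0,1,3,4,7,9\}$ and $B=\{0,1,3,6\}$, the $1$-mismatch occurrences are $0$, $1$, and $3$. Their mismatches are $6$, $1$, and $3$, respectively.
\end{example}

Sorting all differences $a-b$ solves \kmc in $\tO(nm)$ time.\footnote{The $\tO(\cdot)$ notation hides factors polylogarithmic in $N$. Bounds such as $\tO(nk)$ and $\tO(n\sqrt k)$ assume $k\ge1$.}
For $k\le(1-\eta)m$, where $\eta>0$ is a constant, there are $\cO(n)$ occurrences, and Cardoze and Schulman~\cite{CS98} find them in $\tO(nk)$ time.
Fischer~\cite{Fis24} obtained the same bound deterministically.
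For very large $k$, a result of Chan, Vassilevska Williams, and Xu~\cite[Lemma~8.4]{CVX23} on popular sums gives time $n^{2-\Omega(1)}$ using fast matrix multiplication.
Fischer, Jin, and Xu~\cite{FJX25} then used additive combinatorics to obtain time $\tO(nk^{2/3}(n/m)^{2/3})$ for $k\le0.3m$, as well as a deterministic variant that is slower by a factor of $N^{o(1)}$.
They also proved that combinatorial algorithms need $n^{1-o(1)}\sqrt{k}$ time for $m=\Theta(n)$, unless the combinatorial matrix multiplication conjecture fails.\footnote{As in~\cite{BBCES24}, ``combinatorial'' rules out fast matrix multiplication as a subroutine, but allows the fast Fourier transform (FFT). The notion is informal. Our reduction (Lemma~\ref{lem:bmm}) does not depend on it.}

Fischer, Jin, and Xu left two questions about \kmc open.
The first is to close the gap of $k^{1/6}$ between their upper and lower bounds.
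The second is to find faster algorithms for $m\ll n$: their bound beats that of Cardoze and Schulman only when $m\gg n/\sqrt{k}$.

Recent progress on related problems does not answer these questions.
Fischer, Kirkpatrick, and Nakos~\cite{FKN26} estimate the number of matches of every shift with standard deviation $\sigma$ in $\tO(n+m+nm/\sigma)$ time, but telling $k$ mismatches from $k+1$ in this way requires constant $\sigma$.
Truly subquadratic algorithms are now known for \textsf{3SUM}~\cite{AV26}, with exponents around $1.92$~\cite{Car26}, whereas the exponent sought here for $k,m=\Theta(n)$ is $1.5$.

\subsection{Our Results}
We answer both questions.
Our algorithm is similar in spirit to the data structure of Bathie, Boneh, Charalampopoulos, Ellert, and Starikovskaya~\cite{BBCES24} for longest common extensions in a string with $G$ groups of wildcards.
They \emph{select} one in every $t$ group boundaries and store a table row only for the selected positions.
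This shrinks the table from $\cO(nG)$ to $\cO(nG/t)$ entries, and in exchange a query spends $\cO(t)$ time to reach a selected position.

We obtain a similar trade-off for shifts.
After a filtering step, $\cO(n)$ candidate shifts remain, each with $\cO(k)$ mismatches, and a table of all their mismatches would have $\cO(nk)$ entries.
We store rows for only $\tO(n/t)$ selected candidates.
The difficulty is that, unlike in a string, we cannot walk to the next selected position, since consecutive candidates may be unrelated.
However, the candidates place their copies of $B$ mostly on the same $n$ points, so these copies intersect often.
We deduce that a \emph{single} set of $\tO(t)$ offsets leads from the selected candidates to all the others.
We then count matches with FFTs modulo primes of size $\tO(nt)$.
These counts include false matches, and we show that the small table suffices to list and remove all of them.
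The total time is $\tO(nk/t+nt)$, which is minimised for $t\approx\sqrt{k}$.

\begin{theorem}\label{thm:main}
There is a randomised combinatorial algorithm for \kmc that:
\begin{itemize}
\item runs in time $\tO\Big(n\sqrt{\frac{(k+1)\,m}{m-k}}\Big)$, which is $\tO(n\sqrt{k+1})$ if $k\le(1-\eta)m$ for a constant $\eta>0$,
\item reports only $k$-mismatch occurrences, each with its exact number of mismatches,
\item reports all $k$-mismatch occurrences with high probability.
\end{itemize}
\end{theorem}

See Table~\ref{tab:results} for a comparison.
Setting $\tau=m-k$ and negating $B$, Theorem~\ref{thm:main} also says that all sums with at least $\tau$ representations in $A+B$ can be counted exactly in $\tO(nm/\sqrt{\tau})$ time.

\begin{table}[t]
\centering\small
\caption{Algorithms for \kmc. Here $n=|A|$, $m=|B|$, and $\eta>0$ is a constant.}
\label{tab:results}
\medskip
\begin{tabular}{lll}
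\toprule
Source & Range & Running time\\
\midrule
Folklore & $k<m$ & $\tO(nm)$\\
Cardoze and Schulman~\cite{CS98}; Fischer~\cite{Fis24} & $k\le(1-\eta)m$ & $\tO(nk)$\\
Chan, Vassilevska Williams, and Xu~\cite{CVX23} & $k\le(1-\eta)m$ & $n^{2-\Omega(1)}$\\
Fischer, Jin, and Xu~\cite{FJX25} & $k\le0.3m$ & $\tO(nk^{2/3}(n/m)^{2/3})$\\
\textbf{This work} & $k\le(1-\eta)m$ & $\tO(n\sqrt{k})$\\
\textbf{This work} & $k<m$ & $\tO(nm/\sqrt{m-k})$\\
\bottomrule
\end{tabular}
\end{table}

We share with~\cite{BBCES24} the idea of storing table rows only for selected positions, but not the data structure itself.
Several other ingredients come from earlier work.
Filtering by hashing goes back to~\cite{CS98}, and the algorithm of~\cite{FJX25} likewise starts from candidates with $\cO(k)$ mismatches.
Counting modulo a prime and subtracting the false positives is the approach of Kasliwal, Polak, and Sharma~\cite{KPS25}, who list the false positives during a quadratic-time preprocessing.
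We list them by rearranging an equation into two sides that are tabulated separately.
This is a form of Fredman's trick, which~\cite{CVX23} combined with sampling and matrix multiplication to count popular sums.
Our contribution is the covering of the candidates by selected shifts and common offsets (Lemma~\ref{lem:select}), and its use to find the false positives without inspecting $nk$ mismatches (Lemmas~\ref{lem:table} and~\ref{lem:count}).

We complement Theorem~\ref{thm:main} by extending the lower bound of~\cite{FJX25} to small patterns and to thresholds close to $m$ (Theorem~\ref{thm:lower}).
For polynomially related parameters with $m\le n$, this determines the complexity of \kmc for randomised combinatorial algorithms, conditionally and up to subpolynomial factors.
We do not know whether our running time can be achieved deterministically, and the lower bound does not exclude faster algebraic algorithms.

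\paragraph*{Applications.}
In the \emph{largest common point set} problem, no threshold is given, and we look for a translation that matches as many points as possible.
In Corollary~\ref{cor:lcp}, we solve it in $\tO(nm/\sqrt{\tau^*})$ time, where $\tau^*$ is the optimum.
In particular, two $n$-point sets that share a constant fraction of their points under some translation can be aligned optimally in $\tO(n^{3/2})$ time.

In \emph{subset matching}~\cite{CH02}, every position of the text and of the pattern holds a set of letters.
In Corollary~\ref{cor:subset}, we find all alignments with at most $k$ missing letters in $\tO(s\sqrt{k})$ time, where $s$ is the input size and $k$ is at most the length of the pattern.
This bound was known for ordinary strings~\cite{ALP04} and for patterns with wildcards~\cite{FJX25}, both of which are special cases.

\section{Preliminaries}\label{sec:prelim}
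We write $[i\dd j]=\{i,\ldots,j\}$ and $[i\dd j)=[i\dd j-1]$.
For sets $X,Y$ and an integer $c$, let $X+Y=\{x+y:x\in X,y\in Y\}$ and $X+c=c+X=X+\{c\}$.
A \emph{representation} of $z$ in $X+Y$ is a pair $(x,y)\in X\times Y$ with $x+y=z$.
Distinct representations of $z$ differ in both components.
Their number is $(\one_X*\one_Y)[z]$, where $\one_X$ is the indicator vector of $X$ and $*$ denotes convolution.

\subparagraph*{Overlaps.}
The \emph{overlap} of a shift $c$ is $\ov(c)=|(c+B)\cap A|$, and its number of mismatches is $\mis(c)=m-\ov(c)$.
We assume that $m-k\le n$, as otherwise there are no occurrences.
Each pair $(a,b)\in A\times B$ contributes to the overlap of exactly one shift, namely $a-b$. This gives the following.

\begin{observation}\label{obs:few}
Every shift $c$ with positive overlap satisfies $|c|<N$. For every $\tau>0$, at most $nm/\tau$ shifts have overlap at least $\tau$.
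\end{observation}

\subparagraph*{Hashing and convolution.}
The interval $(P,2P]$ contains $\Omega(P/\log P)$ primes, and at most $\log_P|z|$ of them divide a given integer $z\ne0$.
Sampling a uniform prime from it for a suitable $P=\Theta(M\log N)$ yields the following standard fact.

\begin{fact}\label{fact:prime}
For $1\le M\le N^{\cO(1)}$, one can sample in expected time $\tO(1)$ a prime $p=\tO(M)$ such that every fixed integer $z$ with $0<|z|\le8N$ is divisible by $p$ with probability at most $1/M$.
\end{fact}

We call $p$ a \emph{random prime of order $M$}. We use two algorithms for convolution.

\begin{fact}[FFT]\label{fact:fft}
Given sets $I,B$ of integers and a modulus $p$, all bounded by $N^{\cO(1)}$ in absolute value, the numbers $F[r]=|\{(a,b)\in I\times B:a-b\equiv r\pmod p\}|$ for all $r\in[0\dd p)$ can be computed in time $\tO(p+|I|+|B|)$.
\end{fact}

\begin{fact}[Sparse convolution~\cite{BFN22}, see also~\cite{CH02}]\label{fact:sparse}
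Let $u,v$ be non-negative integer vectors, given as lists of their non-zero entries, whose indices and entries are bounded by $N^{\cO(1)}$ in absolute value.
Then $u*v$ can be computed deterministically in time $\tO(s)$, where $s$ is the total number of non-zero entries of $u$, $v$, and $u*v$.
\end{fact}

\subparagraph*{Higher dimensions.}
Let $A,B\subseteq[0\dd N)^d$ for a constant $d$.
The map $\phi(x)=\sum_{i=1}^d x_i(4N)^{i-1}$ is linear, and it is injective on vectors whose coordinates are smaller than $2N$ in absolute value.
Hence, for $a,a'\in A$ and $b,b'\in B$, we have $\phi(a)-\phi(b)=\phi(a')-\phi(b')$ if and only if $a-b=a'-b'$.
Thus $\phi$ is an overlap-preserving bijection between the shifts with positive overlap for $(A,B)$ and those for $(\phi(A),\phi(B))$.
We may therefore use \kmc in any constant dimension.

\paragraph*{Model of computation.}
We use a word RAM with $\Theta(\log N)$-bit words and access to random bits.
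``With high probability'' means with probability at least $1-N^{-\gamma}$ for an arbitrarily large constant $\gamma$.
A Las Vegas algorithm always returns a correct answer.

\section{A Trade-off for \texorpdfstring{$k$}{k}-Mismatch Constellation}\label{sec:main}
This section contains the proof of Theorem~\ref{thm:main}.
The main case is $k\le m/4$, which we assume in Sections~\ref{sec:select} and~\ref{sec:table}.
Since $m-k\le n$, we then have $m\le2n$.
Larger thresholds need only Section~\ref{sec:count} and are treated in Section~\ref{sec:proof}.

A \emph{candidate set} is a set $C$ of shifts that contains all $k$-mismatch occurrences and satisfies $\mis(c)\le2k$ for all $c\in C$.
Every candidate has overlap at least $m/2$, so $|C|\le2n$ by Observation~\ref{obs:few}.
Our goal is to compute the exact overlaps of all candidates.

\subparagraph*{The data structure.}
For a parameter $t\in[1\dd m]$, we build:
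\begin{itemize}
\item a set $\Sel\subseteq C$ of $\tO(n/t)$ \emph{selected shifts} and a set $\Delta$ of $\tO(t)$ \emph{offsets} with $C\subseteq\Sel+\Delta$,
\item a set $Z$ of at most $2n$ integers, called the \emph{core}, and
\item the table $\Miss$, which has one row for each selected shift:
\begin{equation}\label{eq:miss}
\forall x\in\Sel:\quad\Miss[x]=\{b\in B:x+b\notin Z\}.
\end{equation}
\end{itemize}
We write $|\Miss|=\sum_{x\in\Sel}|\Miss[x]|$.
For $Z=A$, row $x$ would be the list of mismatches of $x$.
We add a few more points to the core because this makes the table faster to compute.

\subsection{Choosing the Selected Shifts}\label{sec:select}
We first find the candidates. The argument is standard, and we include it for completeness.

\begin{lemma}\label{lem:candidates}
In expected time $\tO(n)$, one can compute a set $C\subseteq[-N\dd N]$ that is a candidate set with probability at least $1/2$.
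\end{lemma}
\begin{proof}
Let $r=\lceil\log_2(4N)\rceil$.
Draw $b_1,\ldots,b_r\in B$ independently and uniformly, and initialise $C=\bigcup_i(A-b_i)$.
A $k$-mismatch occurrence is absent from $C$ only if all $b_i$ are among its mismatches, which has probability at most $4^{-r}$.

Next, repeat the following $r$ times.
Draw a random prime $p$ of order $4n$, and let $\mis_p(c)$ be the number of $b\in B$ such that $c+b$ is not congruent modulo $p$ to any element of $A$.
Applying Fact~\ref{fact:fft} to the set $I=\{a\bmod p:a\in A\}$ gives $\mis_p(c)=m-F[c\bmod p]$ for all $c$, in time $\tO(n)$.
Delete from $C$ every shift $c$ with $\mis_p(c)>k$.

As $\mis_p(c)\le\mis(c)$, no $k$-mismatch occurrence is deleted.
Suppose that $\mis(c)>2k$.
By a union bound over $A$, each mismatch of $c$ fails to be counted in $\mis_p(c)$ with probability at most $1/4$.
By Markov's inequality, $\mis_p(c)>\mis(c)/2>k$ holds with probability at least $1/2$.
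Hence $c$ survives all repetitions with probability at most $2^{-r}$.

Only shifts with $|c|<N$ are involved, and each is treated incorrectly with probability at most $2^{-r}\le1/(4N)$.
A union bound completes the proof.
\end{proof}

The next lemma is an analogue of the rule of selecting every $t$-th position.

\begin{lemma}\label{lem:select}
Given a candidate set $C$ and $t\in[1\dd m]$, a Las Vegas algorithm computes in expected time $\tO(n)$ sets $\Sel\subseteq C$ and $\Delta\subseteq[-N\dd N]$ such that
\[C\subseteq\Sel+\Delta,\qquad|\Sel|=\cO((n/t)\log N),\qquad|\Delta|=\cO(t\log N).\]
\end{lemma}
\begin{proof}
Start with $\Sel=\emptyset$, $\Delta=\{0\}$, and $R=C$.
While $|R|>4n/t$, perform a round with the following independent random choices:
\begin{itemize}
\item a uniform element $b^*\in B$,
\item a set $H$ that contains each element of $B$ independently with probability $t/m$,
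\item a set $Y$ that contains each element of $R$ independently with probability $4n/(t|R|)$.
\end{itemize}
Add $Y$ to $\Sel$, add $H-b^*$ to $\Delta$, and delete the elements of $Y+H-b^*$ from $R$.
When the loop ends, add the remaining elements of $R$ to $\Sel$.
Every deleted candidate lies in $\Sel+\Delta$, and so does every remaining one because $0\in\Delta$.

\begin{claim}\label{claim:progress}
A round deletes at least $|R|/8$ elements of $R$ in expectation.
\end{claim}
\begin{proof}
Let $D=|R|m/(4n)$, and call $a\in A$ \emph{heavy} if it has at least $D$ representations in $R+B$.
Every element of $R$ has overlap at least $m/2$, so at least $|R|m/2$ pairs $(c,b)\in R\times B$ satisfy $c+b\in A$.
The points of $A$ that are not heavy account for at most $nD=|R|m/4$ of these pairs.
Thus at least $|R|m/4$ pairs have a heavy sum, and the expected number of $c\in R$ for which $c+b^*$ is heavy is at least $|R|/4$.

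Fix a heavy point $a$.
Each of its representations belongs to $Y\times H$ with probability $\frac{4n}{t|R|}\cdot\frac tm=\frac1D$.
These events are independent, since the representations differ in both components.
Hence $a\in Y+H$ with probability at least $1-(1-1/D)^D\ge1-1/e>1/2$.
A shift $c\in R$ is deleted whenever $c+b^*\in Y+H$, and $b^*$ is independent of $Y$ and $H$. The claim follows.
\end{proof}

Let $W_i$ be the size of $R$ at the start of round $i+1$ if this round takes place, and $0$ otherwise.
By Claim~\ref{claim:progress}, $\mathbb{E}[W_i]\le2n(7/8)^i$.
Round $i+1$ takes place only if $W_i\ge1$, so the expected number of rounds is at most $\sum_{i\ge0}\min(1,2n(7/8)^i)=\cO(\log N)$.

Conditioned on the earlier rounds, we have $\mathbb{E}|Y|=4n/t$, $\mathbb{E}|H|=t$, and $\mathbb{E}[|Y|\cdot|H|]=4n$.
A round therefore takes expected time $\tO(n)$, and the expected final sizes of $\Sel$ and $\Delta$ satisfy the stated bounds.
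By Markov's inequality, both sizes are within a factor of $4$ of these bounds with probability at least $1/2$.
We restart the procedure until this happens.
\end{proof}

\subsection{Computing the \textsc{Miss} Table}\label{sec:table}
Scanning the pattern for every selected shift is too slow when $k\ll m$.
Instead, we isolate the representations of the missing points at random, as in the computation of witnesses for Boolean matrix products~\cite{Sei95}.
Points with too many representations are moved to the core.

\begin{lemma}\label{lem:table}
Given a set $\Sel\subseteq[-N\dd N]$, a Las Vegas algorithm computes a set $Z\subseteq[-2N\dd2N]$ and the table $\Miss$ defined by~\eqref{eq:miss}.
If $\Sel$ is a subset of a candidate set, then $|Z|\le2n$, $|\Miss|\le2k|\Sel|$, and the expected running time is $\tO(n+k|\Sel|)$.
\end{lemma}
\begin{proof}
Let $E=2k|\Sel|$ and $\mu=\lfloor E/n\rfloor+1$.
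Compute $f=\one_{\Sel}*\one_B$ using Fact~\ref{fact:sparse}, and set
\[Z=A\cup\{z:f[z]>\mu\}.\]
The entries of $\Miss$ are the representations in $\Sel+B$ of the points outside $Z$.
In particular, we already know their number, $|\Miss|=\sum_{z\notin Z}f[z]$.

Let $w$ be the vector with $w[b]=b$ for $b\in B$ and zeroes elsewhere.
We perform rounds until $|\Miss|$ distinct entries have been found.
In a round, each element of $\Sel$ is assigned independently and uniformly to one of $2\mu$ parts.
For every non-empty part $Y$, we compute $\one_Y*\one_B$ and $\one_Y*w$ using Fact~\ref{fact:sparse}.
If $z\notin Z$ and $(\one_Y*\one_B)[z]=1$, then the unique representation of $z$ in $Y+B$ is $(z-b,b)$ for $b=(\one_Y*w)[z]$, and we insert $b$ into row $z-b$.
Only true entries are inserted, so the table is correct when the procedure stops.

A point outside $Z$ has at most $\mu$ representations in $\Sel+B$.
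Hence an entry $b\in\Miss[x]$ is found unless one of at most $\mu-1$ other shifts is assigned to the part of $x$, which has probability less than $1/2$.
After $i$ rounds, the table is incomplete with probability at most $2^{-i}|\Miss|$.
Thus the expected number of rounds is $\cO(\log N)$.

Now suppose that $\Sel$ is a subset of a candidate set.
Then $|\Sel|\le2n$ and
\[\sum_{z\notin A}f[z]=\sum_{x\in\Sel}\mis(x)\le E.\]
This gives $|\Miss|\le E$ and $|Z|\le n+E/\mu\le2n$.
Moreover, $|Y+B|\le n+2k|Y|$ for every $Y\subseteq\Sel$.
Therefore $f$ is computed in time $\tO(n+E)$, and each round takes time
\[\tO\Big(\sum_Y\big(|Y|+m+n+2k|Y|\big)\Big)=\tO(\mu n+E)=\tO(n+E).\qedhere\]
\end{proof}

\subsection{Answering Overlap Queries}\label{sec:count}
We now compute the overlaps of all shifts in $\Sel+\Delta$ in one batch.
The following lemma makes no assumption on $k$, nor on how $\Sel$, $\Delta$, and $Z$ were chosen.

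\begin{lemma}\label{lem:count}
Suppose that we are given sets $\Sel,\Delta,Z\subseteq[-2N\dd2N]$ with $\Delta\ne\emptyset$, and the table $\Miss$ defined by~\eqref{eq:miss}.
A Las Vegas algorithm computes $\ov(x+\delta)$ for all $(x,\delta)\in\Sel\times\Delta$ in expected time
\[\tO\big((n+|Z|+|\Sel|)\cdot|\Delta|+|\Miss|+m\big).\]
\end{lemma}

The algorithm processes the text in rounds. Each round draws a prime $p$ and has three steps:
\begin{enumerate}[(a)]
\item find the set $I$ of unprocessed text points that collide modulo $p$ with no other point of $Z+\Delta$,
\item count the matches with $I$ modulo $p$, using an FFT,
\item list the false matches with the help of $\Miss$, and subtract them.
\end{enumerate}
Step (a), which resembles the hashing in~\cite{CL15}, guarantees that every false match involves an entry of the table.
Algorithm~\ref{alg:count} gives the details.

\begin{algorithm}[ht]
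\caption{Computing $\ov(x+\delta)$ for all $(x,\delta)\in\Sel\times\Delta$}\label{alg:count}
\begin{algorithmic}[1]
\State $M\gets2(n+|Z|)\cdot|\Delta|$;\quad $R\gets A$;\quad $K[x,\delta]\gets0$ for all $(x,\delta)\in\Sel\times\Delta$
\While{$R\ne\emptyset$}
  \State $p\gets$ a random prime of order $M$
  \State $I\gets\{a\in R:\text{no }u\in Z+\Delta\text{ satisfies }u\ne a\text{ and }u\equiv a\pmod p\}$\label{line:isolate}
  \State $F\gets$ the array of Fact~\ref{fact:fft} for $I$, $B$, and $p$\label{line:fft}
  \For{$(x,\delta)\in\Sel\times\Delta$}
    \State $K[x,\delta]\gets K[x,\delta]+F[(x+\delta)\bmod p]$\label{line:add}
  \EndFor
  \For{$x\in\Sel$ and $b\in\Miss[x]$}
    \For{$(a,\delta)\in I\times\Delta$ with $a-\delta\equiv x+b\pmod p$ and $a-\delta\ne x+b$}\label{line:lookup}
      \State $K[x,\delta]\gets K[x,\delta]-1$\label{line:subtract}
    \EndFor
  \EndFor
  \State $R\gets R\setminus I$
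\EndWhile
\State \Return $K$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We analyse a single round of Algorithm~\ref{alg:count} in two claims.

\begin{claim}\label{claim:round}
A round increases $K[x,\delta]$ by exactly $|(x+\delta+B)\cap I|$.
\end{claim}
\begin{proof}
Fix $x$ and $\delta$.
Line~\ref{line:add} adds the number of pairs $(a,b)\in I\times B$ with $x+\delta+b\equiv a\pmod p$.
Exactly $|(x+\delta+B)\cap I|$ of them satisfy $x+\delta+b=a$. We call the others \emph{false}.

Let $(a,b)$ be a false pair.
If $x+b\in Z$, then $u=x+b+\delta$ is an element of $Z+\Delta$ with $u\ne a$ and $u\equiv a\pmod p$, contradicting $a\in I$.
Hence $b\in\Miss[x]$.
The false pairs are therefore exactly the pairs $(a,b)\in I\times\Miss[x]$ with $a-\delta\equiv x+b\pmod p$ and $a-\delta\ne x+b$.
Line~\ref{line:subtract} subtracts one for each of them.
\end{proof}

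\begin{claim}\label{claim:time}
Conditioned on the earlier rounds, a round takes expected time $\tO(M+|\Sel|\cdot|\Delta|+|\Miss|+m)$.
\end{claim}
\begin{proof}
For Line~\ref{line:isolate}, we list the distinct elements of $Z+\Delta$ and sort them by residue.
For each $a\in R$, it then suffices to inspect at most two elements of its residue class.
This takes time $\tO(M)$.
Line~\ref{line:fft} takes time $\tO(M+m)$, and Line~\ref{line:add} is executed $|\Sel|\cdot|\Delta|$ times.

For Line~\ref{line:lookup}, we sort $I\times\Delta$ once per round, lexicographically by the key $((a-\delta)\bmod p,\;a-\delta)$, in time $\tO(M)$.
For given $x$ and $b$, the required pairs form two contiguous ranges of this list.
Both consist of pairs with the residue of $x+b$; the first has $a-\delta<x+b$ and the second has $a-\delta>x+b$.
We locate them by binary search, so the pairs with $a-\delta=x+b$ are never scanned.
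The cost is $\tO(|\Miss|)$ plus $\tO(1)$ per execution of Line~\ref{line:subtract}.

Each such execution corresponds to a different quadruple $(x,b,a,\delta)$ with $x\in\Sel$, $b\in\Miss[x]$, $a\in A$, and $\delta\in\Delta$, for which $p$ divides the non-zero integer $x+b+\delta-a$.
The table does not depend on $p$.
By Fact~\ref{fact:prime}, the expected number of executions is thus at most $|\Miss|\cdot n\cdot|\Delta|/M\le|\Miss|$.
\end{proof}

The sets $I$ of the successive rounds partition $A$.
By Claim~\ref{claim:round}, the algorithm returns $K[x,\delta]=\ov(x+\delta)$.
In each round, a point of $R$ stays in $R$ with probability at most $|Z+\Delta|/M\le1/2$.
Hence round $i+1$ takes place with probability at most $\min(1,n2^{-i})$, and the expected number of rounds is $\cO(\log N)$.
Together with Claim~\ref{claim:time}, this proves the lemma.
\end{proof}

\subsection{The Complete Algorithm}\label{sec:proof}
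\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm consists of independent \emph{trials}.
A trial constructs $\Sel$, $\Delta$, $Z$, and $\Miss$, applies Lemma~\ref{lem:count}, and reports the shifts in $\Sel+\Delta$ whose overlap is at least $m-k$.
(It reports nothing if $\Sel$ or $\Delta$ is empty.)
In each of the two cases below, we identify an event $\mathcal{E}$ of probability at least $1/2$ under which $\Sel+\Delta$ contains all $k$-mismatch occurrences.
Note that conditioning on $\mathcal{E}$ at most doubles an expected running time.

\subparagraph*{The case $k\le m/4$.}
Set $t=\lceil\sqrt{k+1}\,\rceil\le m$ and apply Lemmas~\ref{lem:candidates}, \ref{lem:select}, and~\ref{lem:table} in this order.
Let $\mathcal{E}$ be the event that $C$ is a candidate set.
Under $\mathcal{E}$, we have $C\subseteq\Sel+\Delta$, $|\Sel|=\tO(n/t)$, $|\Delta|=\tO(t)$, $|Z|\le2n$, and $|\Miss|=\tO(nk/t)$.
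Conditioned on $\mathcal{E}$, the trial thus takes expected time $\tO(nk/t+nt)=\tO(n\sqrt{k+1})$.

\subparagraph*{The case $k>m/4$.}
Here a row of the table may contain the whole pattern, and no filtering is needed.
Let $\tau=m-k$ and $\rho=\min(1,\sqrt{\ln(4N)/\tau})$.
Put each $a\in A$ into $\Sel$ with probability $\rho$, and for each $b\in B$, put $-b$ into $\Delta$ with probability $\rho$, all independently.
Set $Z=\emptyset$, so that $\Miss[x]=B$ for all $x\in\Sel$.

A $k$-mismatch occurrence $c$ can be written as $a-b$ for at least $\tau$ pairs $(a,b)\in A\times B$, and these pairs differ in both components.
Hence $c\notin\Sel+\Delta$ with probability at most $(1-\rho^2)^\tau\le1/(4N)$.
There are fewer than $2N$ occurrences, so the event $\mathcal{E}$ that all of them lie in $\Sel+\Delta$ has probability at least $1/2$.
We have $|\Sel|\le n$, $\mathbb{E}|\Delta|=\rho m$, and $\mathbb{E}|\Miss|=\rho nm$.
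The expected time of the trial is therefore
\[\tO(\rho nm+n+m)=\tO(nm/\sqrt{\tau})=\tO\big(n\sqrt{km/(m-k)}\big),\]
where the first equality uses $\tau\le\min(n,m)$ and the second uses $m<4k$.

\subparagraph*{Amplification.}
Let $T$ be the above bound on the expected time of a trial conditioned on $\mathcal{E}$.
We abort a trial after $2T$ steps.
By Markov's inequality, it finishes and reports all occurrences with probability at least $1/4$.
We run $\cO(\log N)$ trials and return the union of the outputs of those that finish.
The table of a finished trial satisfies~\eqref{eq:miss} whether or not $\mathcal{E}$ holds, so by Lemma~\ref{lem:count} all reported values are exact.
\end{proof}

\section{Faster Largest Common Point Set and Subset Matching}\label{sec:applications}
We now derive the two applications of Theorem~\ref{thm:main}.

\subsection{Largest Common Point Set}
\problembox{Largest Common Point Set}%
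{Non-empty sets $A,B\subseteq[0\dd N)^d$ of sizes $n$ and $m$, where $d$ is a constant.}%
{The value $\tau^*=\max_c|(c+B)\cap A|$ and all translations $c$ that attain it.}

\begin{corollary}\label{cor:lcp}
Let $k^*=m-\tau^*$. There is an algorithm that, with high probability, solves \textup{\textsf{Largest Common Point Set}} in time $\tO\big(n\sqrt{(k^*+1)m/\tau^*}\big)$, and hence in time $\tO(nm/\sqrt{\tau^*})$.
\end{corollary}
\begin{proof}
Consider the $\cO(\log N)$ thresholds $k\in[0\dd m)$ of the form $2^i-1$ or $m-2^i$ with $i\ge0$, omitting those with $m-k>n$.
Apply Theorem~\ref{thm:main} to them in increasing order until some occurrence is reported, and return the reported shifts with the fewest mismatches.
With high probability, we stop at the smallest threshold $k\ge k^*$, and the answer is correct.

There is a power of two in $(\tau^*/2,\tau^*]$, so this threshold exists and satisfies $m-k>\tau^*/2$.
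There is also a power of two $2^j\in[k^*+1,2(k^*+1))$.
Either $2^j-1$ is one of the thresholds or $2^j>m$, and in both cases $k+1\le2^j<2(k^*+1)$.
Thus $(k+1)m/(m-k)\le4(k^*+1)m/\tau^*$.
The left-hand side increases with $k$, so every call runs within the claimed time.
\end{proof}

\subsection{Subset Matching with Mismatches}
\problembox{$k$-Mismatch Subset Matching}%
{Sequences $T[1\dd L]$ and $P[1\dd\ell]$ of sets of letters, and a threshold $k\le\ell\le L$.}%
{Every $i\in[0\dd L-\ell]$ for which $D(i)=\sum_{j=1}^{\ell}|P[j]\setminus T[i+j]|$ is at most $k$, with the value $D(i)$.}

An ordinary character corresponds to a singleton, and a wildcard in the pattern corresponds to the empty set.
The size of an instance is $s=L+\sum_i|T[i]|+\sum_j|P[j]|$.

\begin{corollary}\label{cor:subset}
\textup{\textsf{$k$-Mismatch Subset Matching}} can be solved with high probability in time $s\sqrt{k+1}\cdot\log^{\cO(1)}s$.
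\end{corollary}
\begin{proof}
By sorting, rename the letters to integers in $[1\dd s]$.
Let $m_0=\sum_j|P[j]|$. As $D(i)\le m_0$ for all $i$, we may assume that $k\le m_0$.
Define two sets of points in $[0\dd s]^2$:
\[A=\{(i,\sigma):i\in[1\dd L],\ \sigma\in T[i]\cup\{0\}\},\qquad B=\{(j,\sigma):j\in[1\dd\ell],\ \sigma\in P[j]\cup\{0\}\}.\]
For $i\in[0\dd L-\ell]$, the shift $(i,0)$ matches every point $(j,0)$ of $B$, so it has exactly $D(i)$ mismatches.
We have $|A|\le s$ and $|B|=\ell+m_0\ge2k$.
Theorem~\ref{thm:main} therefore finds all $k$-mismatch occurrences within the claimed time, and we keep those of the form $(i,0)$ with $i\in[0\dd L-\ell]$.
\end{proof}

\section{Connection to Boolean Matrix Multiplication}\label{sec:bmm}
We finish by matching the bound of Theorem~\ref{thm:main} from below.
The case $m=\Theta(n)$ of Theorem~\ref{thm:lower}(i) is due to Fischer, Jin, and Xu~\cite{FJX25}.
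As in the reductions for strings~\cite{GU18,BBCES24}, one object stores the rows of the first matrix and the other stores the columns of the second, so that one alignment computes one inner product.
We add a padding that contributes the same amount to the overlap of every relevant shift.

\begin{lemma}\label{lem:bmm}
Let $g$ and $q\le w\le r$ be positive integers, and let $U\ne0$ and $V$ be Boolean matrices of dimensions $gq\times q$ and $q\times r$.
In time $\cO(qr+gqw)$, one can construct an instance of \kmc with $N=(gr)^{\cO(1)}+\cO(1)$ and
\[|A|=\Theta(qr),\qquad|B|=\Theta(gqw),\qquad|B|-k=qw+1,\]
such that each entry of the Boolean product $UV$ is $1$ if and only if a corresponding shift is a $k$-mismatch occurrence.
This shift can be computed from the indices of the entry in constant time.
If $g=1$, then $k<q^2$ and $k\le|B|/2$.
\end{lemma}
\begin{proof}
Index the rows of $U$ by pairs $(h,i)\in[0\dd g)\times[0\dd q)$, its columns by $\ell\in[0\dd q)$, and the columns of $V$ by $j\in[0\dd r)$.
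We define $A=A_1\cup A_2$ and $B=B_1\cup B_2$ in $\ZZ^4$, where
\begin{align*}
A_1&=\{(0,0,j,\ell):V[\ell,j]=1\},\\
B_1&=\{(-h,-i,0,\ell):U[(h,i),\ell]=1\},\\
A_2&=\{(0,u,v,-1):u\in[0\dd2q),\ v\in[0\dd2r)\},\\
B_2&=\{(-h,u,v,-1):h\in[0\dd g),\ u\in[0\dd q),\ v\in[0\dd w)\}.
\end{align*}
A common translation makes all coordinates non-negative, and the map of Section~\ref{sec:prelim} turns the points into integers.
We have $4qr\le|A|\le5qr$ and $gqw<|B|\le2gqw$.
Set $k=|B|-qw-1\ge0$.

\begin{claim}\label{claim:product}
For every row $(h,i)$ of $U$ and column $j$ of $V$, the shift $c=(h,i,j,0)$ satisfies
\[\ov(c)=qw+|\{\ell:U[(h,i),\ell]=V[\ell,j]=1\}|.\]
\end{claim}
\begin{proof}
The shift preserves the last coordinate, so $c+B_1$ can only meet $A_1$, and $c+B_2$ can only meet $A_2$.
A point $(-h',-i',0,\ell)\in B_1$ moves to $(h-h',i-i',j,\ell)$, which lies in $A_1$ exactly when $(h',i')=(h,i)$ and $V[\ell,j]=1$.
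A point $(-h',u,v,-1)\in B_2$ moves to $(h-h',u+i,v+j,-1)$.
Since $u+i<2q$ and $v+j<2r$, this lies in $A_2$ exactly when $h'=h$, which holds for $qw$ points of $B_2$.
\end{proof}

By Claim~\ref{claim:product}, we have $\ov(c)\ge qw+1=|B|-k$ if and only if $(UV)[(h,i),j]=1$.
If $g=1$, then $k=|B_1|-1<q^2\le|B_2|$, and hence $2k\le|B_1|+|B_2|=|B|$.
\end{proof}

\subsection{A Lower Bound for Combinatorial Algorithms}
We use the rectangular form of the combinatorial matrix multiplication conjecture, which is equivalent to the square one~\cite{GU18}.
We take it to cover bounded-error randomised algorithms.

\begin{conjecture}\label{conj:bmm}
Fix positive constants $\alpha_1,\alpha_2,\alpha_3,\eps$.
No combinatorial algorithm multiplies an $n^{\alpha_1}\times n^{\alpha_2}$ Boolean matrix by an $n^{\alpha_2}\times n^{\alpha_3}$ Boolean matrix in time $\cO(n^{\alpha_1+\alpha_2+\alpha_3-\eps})$.
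\end{conjecture}

\begin{theorem}\label{thm:lower}
Fix constants $0<\kappa\le\beta\le1$ and $\eps>0$, and consider instances of \kmc with $|A|=\Theta(n)$, $|B|=\Theta(n^\beta)$, and $N=n^{\cO(1)}$.
Under Conjecture~\ref{conj:bmm}, no combinatorial algorithm solves
\begin{enumerate}[(i)]
\item all such instances with $k=\cO(n^\kappa)$ and $k\le|B|/2$ in time $\cO(n^{1+\kappa/2-\eps})$, or
\item all such instances with $|B|-k=\Theta(n^\kappa)$ in time $\cO(n^{1+\beta-\kappa/2-\eps})$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\eps<\kappa/2$.
Let $q=\lceil n^{\kappa/2}\rceil$ and $r=\lceil n^{1-\kappa/2}\rceil$.
For (i), set $g=1$ and $w=\lceil n^{\beta-\kappa/2}\rceil$.
For (ii), set $g=\lceil n^{\beta-\kappa}\rceil$ and $w=q$.
In both cases $q\le w\le r$.
Consider Boolean matrices $U$ and $V$ of dimensions $gq\times q$ and $q\times r$.
If $U=0$, their product is trivial.
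Otherwise, Lemma~\ref{lem:bmm} produces an instance of the respective form in time $\cO(n)$.

The product of the three dimensions is $gq^2r$, which is $\Theta(n^{1+\kappa/2})$ in case (i) and $\Theta(n^{1+\beta-\kappa/2})$ in case (ii).
An algorithm as in the statement would thus solve the instance in time $\cO(gq^2r/n^\eps)$.
By Observation~\ref{obs:few}, there are $\cO(gqr)$ occurrences, so reading off $UV$ takes a further $\tO(gqr)\subseteq\cO(gq^2r/n^\eps)$ time.
Each of the three dimensions is a positive power of $n$ up to a constant factor, so this contradicts Conjecture~\ref{conj:bmm}.
\end{proof}

On these two families of instances, the algorithm of Theorem~\ref{thm:main} runs in time $\tO(n^{1+\kappa/2})$ and $\tO(n^{1+\beta-\kappa/2})$, respectively.

\begin{thebibliography}{99}
\small

\bibitem{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
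arXiv:2610.06783, 2026.

\bibitem{ALP04}
A.~Amir, M.~Lewenstein, and E.~Porat.
Faster algorithms for string matching with $k$ mismatches.
\emph{Journal of Algorithms}, 50(2):257--275, 2004.

\bibitem{BBCES24}
G.~Bathie, I.~Boneh, P.~Charalampopoulos, J.~Ellert, and T.~Starikovskaya.
Longest common extensions with wildcards: Trade-off and applications.
arXiv preprint, 2024.

\bibitem{BFN22}
K.~Bringmann, N.~Fischer, and V.~Nakos.
Deterministic and Las Vegas algorithms for sparse nonnegative convolution.
In \emph{SODA}, 2022.

\bibitem{CS98}
D.~E. Cardoze and L.~J. Schulman.
Pattern matching for spatial point sets.
In \emph{FOCS}, 1998.

\bibitem{Car26}
A.~Carmel.
3SUM in $O(n^{1.921})$ time via selected-entries subset convolution.
arXiv:2612.10907, 2026.

\bibitem{CL15}
T.~M. Chan and M.~Lewenstein.
Clustered integer 3SUM via additive combinatorics.
In \emph{STOC}, 2015.

\bibitem{CVX23}
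T.~M. Chan, V.~Vassilevska Williams, and Y.~Xu.
Fredman's trick meets dominance product: Fine-grained complexity of unweighted APSP, 3SUM counting, and more.
In \emph{STOC}, 2023.

\bibitem{CH02}
R.~Cole and R.~Hariharan.
Verifying candidate matches in sparse and wildcard matching.
In \emph{STOC}, 2002.

\bibitem{CH03}
R.~Cole and R.~Hariharan.
Tree pattern matching to subset matching in linear time.
\emph{SIAM Journal on Computing}, 32(4), 2003.

\bibitem{Fis24}
N.~Fischer.
Deterministic sparse pattern matching via the Baur--Strassen theorem.
In \emph{SODA}, 2024. arXiv:2310.11913.

\bibitem{FJX25}
N.~Fischer, C.~Jin, and Y.~Xu.
New applications of 3SUM-counting in fine-grained complexity and pattern matching.
In \emph{SODA}, 2025. arXiv:2410.20764.

\bibitem{FKN26}
N.~Fischer, Y.~Kirkpatrick, and V.~Nakos.
Faster approximate text-to-pattern Hamming distances via near-optimal sumset estimation.
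arXiv:2611.05725, 2026.

\bibitem{GU18}
P.~Gawrychowski and P.~Uzna\'{n}ski.
Towards unified approximate pattern matching for Hamming and $L_1$ distance.
In \emph{ICALP}, 2018.

\bibitem{KPS25}
S.~Kasliwal, A.~Polak, and P.~Sharma.
3SUM in preprocessed universes: Faster and simpler.
\emph{TheoretiCS}, 4, article 24, 2025.

\bibitem{Sei95}
R.~Seidel.
On the all-pairs-shortest-path problem in unweighted undirected graphs.
\emph{Journal of Computer and System Sciences}, 51(3), 1995.

\bibitem{ULM03}
E.~Ukkonen, K.~Lemstr\"{o}m, and V.~M\"{a}kinen.
Geometric algorithms for transposition invariant content-based music retrieval.
In \emph{ISMIR}, 2003.

\end{thebibliography}
\end{document}
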